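\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}
\title{A cover by localisations that is not descendable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short proof that the polynomial ring in countably many variables over any field of cardinality at least $\aleph_\omega$ has a faithfully flat algebra that is not descendable.
\end{abstract}
\maketitle

\section{Introduction}
Descendability is a strong form of descent due to Balmer \cite{Balmer} and Mathew \cite{Mathew}. For a faithfully flat ring map $A \to B$, it is a condition on the class $\eta \in \Ext^1_A(B/A,A)$ of the extension $0 \to A \to B \to B/A \to 0$: the map is descendable if and only if $\eta^{\otimes n}=0$ for some $n \ge 1$. See \cite[\S 2]{MathewSurvey} for the equivalence of this with the other usual definitions.

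Every faithfully flat $A$-algebra is descendable when $|A|<\aleph_\omega$ \cite[Prop.~3.32]{Mathew}, and it was asked\footnote{See \cite[11.24]{BS} and \cite[Question 3.9]{MathewSurvey}.} whether the bound on $|A|$ can be dropped. Zelich \cite{Zelich} and Aoki \cite{Aoki} showed that it cannot. The main theorem of \cite{Zelich} provides a counterexample with $A=k[x_1,x_2,\dots]$, where $k$ is algebraically closed of cardinality $\beth_\omega^+$. Since $\beth_\omega^+>\aleph_\omega$, it is a special case of the following.

\begin{theorem}[See \ref{corollary:main}]\label{theorem:intro}
Let $k$ be any field with $|k| \ge \aleph_\omega$, and let $A=k[x_1,x_2,\dots]$. Then the $A$-algebra
\[
B=\bigotimes_{i \ge 1} \Big( A\Big[\frac{1}{x_i}\Big] \times A\Big[\frac{1}{x_i-s} : s \in k\setminus\{0\}\Big] \Big),
\]
where the tensor product is over $A$, is faithfully flat and not descendable.
\end{theorem}

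By Mathew's result above, the hypothesis on $k$ cannot be weakened.

The argument of \cite{Zelich} builds a tower of fields carrying a function that is not polynomial on any infinite set. It combines this function with the Erd\H{o}s--Rado theorem and Lagrange interpolation to obtain non-zero products of extensions of flat modules, and then turns these extensions into algebras by a deformed symmetric algebra construction. Aoki \cite{Aoki} and Zelich's sequel \cite{ZelichIndiv} avoid Ramsey theory and reach the cardinality $\aleph_\omega$. They still pass from modules to algebras through symmetric algebras, and they use other base rings: Boolean rings, or rings with uncountably many variables or idempotents adjoined. Zelich's thesis \cite[Chapter 2]{ZelichThesis} refines the method of the sequel to treat $k[x_1,x_2,\dots]$.

Our simplification comes from using the function $s \mapsto 1/s$, which helps in two ways. First, the congruences $y \equiv 1/s \pmod{x-s}$, for all $s \neq 0$ at once, can be solved on an evident cover by two localisations, so there is no passage from modules to algebras. Second, the non-vanishing of $\eta^{\otimes n}$ comes down to the fact that $1/t \notin L[t]$ when $t$ is transcendental over a field $L$. This replaces the tower of fields, the Ramsey theory and the interpolation.

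Two ingredients are borrowed. The two-term complexes in the proof of Theorem~\ref{theorem:cup}, and the idea of evaluating a null-homotopy to get a functional equation, are from \cite[\S 2.2]{Zelich}. Inductions that remove one variable at the cost of one aleph go back to Sierpi\'nski \cite{Sierpinski} and Kuratowski \cite{Kuratowski}, and they are applied to descendability in \cite[\S 2.2]{Aoki} and \cite[\S 2]{ZelichIndiv}. That the size of $k$ affects homological algebra over $k[x_1,\dots,x_n]$ was shown by Osofsky \cite{Osofsky}. No result of these papers is used below.

\section{The counterexample}
\subsection{Preliminaries}
All rings are commutative, and our conventions are as follows.
\begin{enumerate}
\item[(i)] For a field $k$, put $k^*=k\setminus\{0\}$. A function $f:(k^*)^n \to k$ is \textit{polynomial in $s_i$} if, whenever the other coordinates are fixed, $s_i \mapsto f(s_1,\dots,s_n)$ is given by a polynomial over $k$. Its coefficients and its degree may depend arbitrarily on the other coordinates.
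\item[(ii)] For a faithfully flat map $A \to B$, let $I$ be the complex $[A \to B]$ in cohomological degrees $0$ and $1$. Then $I \simeq (B/A)[-1]$, and up to sign $\eta$ is the projection $I \to A$ onto degree $0$. The terms of $I$ are flat, so its tensor powers over $A$ agree with the derived ones. Thus $A \to B$ is descendable exactly when some $\eta^{\otimes n}: I^{\otimes n} \to A$ is zero in the derived category $D(A)$; compare \cite[Definition 11.18]{BS}.
\end{enumerate}

The size of the field enters only through the next statement.

\begin{proposition}\label{proposition:notsum}
Let $n \ge 1$ and let $k$ be a field with $|k| \ge \aleph_{n-1}$. There are no functions $f_1,\dots,f_n:(k^*)^n \to k$, with $f_i$ polynomial in $s_i$, such that
\[
\frac{1}{s_1\cdots s_n}=f_1(s)+\dots+f_n(s) \quad \text{for all } s \in (k^*)^n. \tag{$*$}
\]
\end{proposition}
\begin{proof}
Suppose that such functions exist. We argue by induction on $n$, for all fields at once. If $n=1$, the non-zero polynomial $Xf_1(X)-1$ vanishes on the infinite set $k^*$, which is absurd.

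Let $n \ge 2$, and choose a subfield $K \subset k$ with $|K|=\aleph_{n-2}$. Let $L \subset k$ be the field generated by $K$ and the coefficients of the polynomials $f_n(s,-)$ for $s \in (K^*)^{n-1}$. Then $|L|=\aleph_{n-2}<|k|$, so some $t \in k$ is transcendental over $L$. As $1/t$ does not lie in the $K$-subspace $L[t] \subset k$, there is a $K$-linear map $\rho:k \to K$ with
\[
\rho(L[t])=0, \qquad \rho(1/t)=1.
\]
For $s \in (K^*)^{n-1}$, put $g_i(s)=\rho(f_i(s,t)) \in K$. Then $g_n=0$, because $f_n(s,t) \in L[t]$. For $i<n$ the function $g_i$ is polynomial in $s_i$, because $\rho(\sum_j c_js_i^j)=\sum_j\rho(c_j)s_i^j$ for $c_j \in k$ and $s_i \in K$. Applying $\rho$ to $(*)$ at the point $(s,t)$ gives
\[
\frac{1}{s_1\cdots s_{n-1}}=g_1(s)+\dots+g_{n-1}(s) \quad \text{for all } s \in (K^*)^{n-1}.
\]
This contradicts the inductive hypothesis for the field $K$.
\end{proof}

\subsection{Cup-products and descendability}
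From now on $k$ is a field, $A=k[x_1,x_2,\dots]$, and tensor products are taken over $A$.

\begin{construction}\label{construction:cover}
For $i \ge 1$, set
\[
B_i=A\Big[\frac{1}{x_i}\Big] \times A\Big[\frac{1}{x_i-s} : s \in k^*\Big].
\]
Let $B=\bigotimes_{i \ge 1}B_i$, the colimit over $m$ of the algebras $B_1\otimes\dots\otimes B_m$, and let $\eta:I \to A$ be the map attached to $A \to B$.
\end{construction}

\begin{lemma}\label{lemma:cover}
The map $A \to B$ is faithfully flat. Moreover, there are elements $y_i,z_{i,s} \in B$, for $i \ge 1$ and $s \in k^*$, such that
\[
y_i+(x_i-s)z_{i,s}=1/s.
\]
\end{lemma}
\begin{proof}
Each $B_i$ is a product of two localisations of $A$, hence flat. A prime of $A$ that contains $x_i$ contains no $x_i-s$ with $s \neq 0$, so $\Spec B_i \to \Spec A$ is surjective. Finite tensor products and filtered colimits of faithfully flat algebras are faithfully flat, which proves the first claim. For the second, take the images in $B$ of the following elements of $B_i$:
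\[
y_i=\Big(\frac{1}{x_i},\,0\Big), \qquad z_{i,s}=\Big(\frac{1}{sx_i},\,\frac{1}{s(x_i-s)}\Big). \qedhere
\]
\end{proof}

\begin{theorem}\label{theorem:cup}
If $n \ge 1$ and $|k| \ge \aleph_{n-1}$, then $\eta^{\otimes n} \neq 0$ in $D(A)$.
\end{theorem}
\begin{proof}
For $1 \le i \le n$, let $P_i$ be the complex of free modules, in degrees $0$ and $1$,
\[
\bigoplus_{s \in k^*}Ae_s \xrightarrow{\ d\ } Au \oplus \bigoplus_{s \in k^*}Av_s, \qquad d(e_s)=u+(x_i-s)v_s.
\]
The equations of Lemma~\ref{lemma:cover} say that
\[
e_s \mapsto 1/s \in A, \qquad u \mapsto y_i \in B, \qquad v_s \mapsto z_{i,s} \in B
\]
defines a map of complexes $\psi_i:P_i \to I$. Put $P=P_1\otimes\dots\otimes P_n$ and
\[
\varphi=\eta^{\otimes n}\circ(\psi_1\otimes\dots\otimes\psi_n):P \to A,
\]
so that $\varphi(e_{s_1}\otimes\dots\otimes e_{s_n})=1/(s_1\cdots s_n)$.

Suppose that $\eta^{\otimes n}=0$ in $D(A)$. Then $\varphi$ is zero in $D(A)$, and hence null-homotopic, since $P$ is a bounded complex of free modules. So there is an $A$-linear map $H:P^1 \to A$ with $\varphi=H\circ d$ on $P^0$. For $s \in (k^*)^n$, let $F_i(s) \in A$ and $G_i(s) \in A$ be the values of $H$ on the tensors obtained from $e_{s_1}\otimes\dots\otimes e_{s_n}$ by replacing the $i^{\text{th}}$ factor with $u$ and with $v_{s_i}$, respectively. On $e_{s_1}\otimes\dots\otimes e_{s_n}$, the equation $\varphi=H\circ d$ reads
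\[
\frac{1}{s_1\cdots s_n}=\sum_{i=1}^n F_i(s)+\sum_{i=1}^n (x_i-s_i)G_i(s).
\]
Evaluate this identity of polynomials at $x=(s_1,\dots,s_n,0,0,\dots)$. The second sum vanishes, and we obtain $(*)$ with
\[
f_i(s)=F_i(s)(s_1,\dots,s_n,0,0,\dots).
\]
By its definition, the polynomial $F_i(s) \in A$ does not depend on $s_i$. Hence $f_i$ is polynomial in $s_i$, contradicting Proposition~\ref{proposition:notsum}.
\end{proof}

\begin{corollary}\label{corollary:main}
If $|k| \ge \aleph_\omega$, then the map $k[x_1,x_2,\dots] \to B$ is faithfully flat and not descendable. In particular, this holds for every algebraically closed field $k$ of cardinality $\beth_\omega^+$.
\end{corollary}
\begin{proof}
The map is faithfully flat by Lemma~\ref{lemma:cover}, and $\eta^{\otimes n} \neq 0$ for every $n \ge 1$ by Theorem~\ref{theorem:cup}.
\end{proof}

\end{document}
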